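\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\DZ}{\Delta_{\Z}}
\newcommand{\II}{\mathrm{I\!I}}
\newcommand{\IIo}{\mathring{\II}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title[Critical profiles and the Yamabe problem]{Critical magnetisation profiles and the Loewner--Nirenberg--Yamabe problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gori and Trombettoni conjectured that the magnetisation of a critical spin system in a bounded domain, with fixed boundary spins, is a power of the solution of a singular Yamabe problem. We settle this for the $O(N)$ lattice model at $N=\infty$, in arbitrary smooth bounded domains. In dimension four the conjecture is true: after a logarithmic renormalisation the magnetisation converges to the Loewner--Nirenberg solution. In dimension three it is false. There we prove that the magnetisation and the two-point function have M\"obius covariant scaling limits, characterised by a non-local boundary problem. The Yamabe profile is obstructed from solving this problem by a hypersurface conformal invariant, which we compute to be a small positive multiple of the squared trace-free second fundamental form. Thus, among domains with connected boundary, the conjectured formula holds for balls only.
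\end{abstract}

\maketitle

\section{Introduction}

When the boundary spins of a ferromagnet are frozen in a common direction, they magnetise the interior. At the critical temperature the rescaled magnetisation is expected to converge to a conformally covariant function of the point and the domain, called the \emph{critical profile}. For the planar Ising model this is a theorem, and in simply connected domains the profile is a power of the conformal radius~\cite{CHI}. In higher dimensions conformal symmetry fixes the profile of a ball, but not that of a general domain. We show here that for the $O(N)$ model at $N=\infty$ the profile can be determined, from the lattice, in every smooth bounded domain of dimension three or four.

The conformal radius has a natural analogue in each dimension $d\geq3$. On a smooth bounded domain $\Omega\subset\R^d$ there is a unique positive function $\sigma=\sigma_\Omega$, tending to zero at the boundary, with
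\begin{equation}\label{LN}
|\nabla\sigma|^2-\frac2d\,\sigma\Delta\sigma=1,
\quad\text{equivalently}\quad
\Delta\sigma^{1-\frac d2}=\frac{d(d-2)}4\,\sigma^{-1-\frac d2}.
\end{equation}
This is the theorem of Loewner and Nirenberg~\cite{LN}. The metric $\sigma^{-2}dx^2$ is complete and has scalar curvature $-d(d-1)$.

Gori and Trombettoni~\cite[Equation (24)]{GT} conjectured that, in any bounded domain and any dimension, the critical profile is a constant multiple of $\gamma^{-\Delta_\phi}$. Here $\Delta_\phi$ is the scaling dimension of the spin and $\gamma$ solves a Yamabe equation of fractional order. When $\Delta_\phi=\frac{d-2}2$, as is the case at $N=\infty$, that equation is~\eqref{LN} and $\gamma=\sigma$. The conjecture has been tested by simulation for the three dimensional Ising and XY models~\cite{GT,GGT2}, and was used to estimate the Ising exponent to five decimal places. At the upper critical dimension it was derived from the saddle point approximation in~\cite{GGT1}, where the absence of a proof is pointed out.

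The limit $N\to\infty$ goes back to Stanley~\cite{Stanley} and Kac--Thompson~\cite{KT}. Without translation invariance it carries one constraint at each site, see Knops~\cite{Knops}. For $d=3$ it is the large $N$ limit of the Wilson--Fisher fixed point. Scale invariant solutions of its continuum equations are known on the half-space~\cite{BM,OO,Met}, and conformal invariance in the bulk has been derived within the functional renormalisation group~\cite{CDRW}. These works do not treat the lattice scaling limit in general domains.

\subsection{A boundary problem for critical spins}
Let $d\in\{3,4\}$, and let $g$ be the Green function of $-\DZ$ on $\Z^d$, where $\DZ f(x)=\sum_{y\sim x}(f(y)-f(x))$. Throughout,
\[
\beta:=g(0),
\]
which is the critical inverse temperature at $N=\infty$. Given a finite set $\Lambda\subset\Z^d$, place unit vectors $S_x\in\R^N$ at its sites and put $S_x=e_1$ elsewhere. Weight the product of the uniform measures by $\exp(N\beta\sum S_x\cdot S_y)$, the sum being over edges that meet $\Lambda$. The limits
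\begin{equation}\label{hC}
h_\Lambda(x):=\sqrt\beta\lim_{N\to\infty}\langle S_x\cdot e_1\rangle,\qquad
C_\Lambda(x,y):=\beta\lim_{N\to\infty}\langle S_x\cdot S_y\rangle
\end{equation}
exist, see Proposition~\ref{largeN}. For a smooth bounded domain $\Omega$ we take $\Lambda=\Omega^\delta:=\delta^{-1}\Omega\cap\Z^d$ and let $\delta\to0$. For this model the conjecture says that $h_{\Omega^\delta}(x/\delta)$, suitably normalised, converges to $\sigma^{1-d/2}$.

For $d=3$ we shall be led to a different equation. Given an open set $U\subset\R^3$ and $0\leq V\in L^\infty_{\rm loc}(U)$, let $G_V^U$ be the minimal (Dirichlet) Green function of $-\Delta+V$. Its \emph{mass} is
\[
m_V^U(x):=\lim_{y\to x}\Big(G_V^U(x,y)-\frac1{4\pi|x-y|}\Big).
\]

\begin{problem}\label{gap}
Given a smooth bounded domain $\Omega\subset\R^3$, find $0\leq V\in L^\infty_{\rm loc}(\Omega)$ and a positive continuous function $M$ such that
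\begin{equation}\label{gapeq}
\Delta M=VM,\qquad m_V^\Omega+M^2=0,
\end{equation}
and such that $V\leq\frac34\sigma_B^{-2}$ almost everywhere on each ball $B\subset\Omega$.
\end{problem}

\subsection{The main results}
In dimension four the conjecture is correct.

\begin{theorem}\label{four}
Let $\Omega\subset\R^4$ be a smooth bounded domain. Then, locally uniformly in $\Omega$,
\[
\frac{h_{\Omega^\delta}(x/\delta)}{\delta\sqrt{\log(1/\delta)}}\longrightarrow\frac1{2\pi\,\sigma_\Omega(x)}\,.
\]
\end{theorem}

In dimension three the profile also exists and is conformally covariant.

\begin{theorem}\label{three}
For each smooth bounded domain $\Omega\subset\R^3$, Problem~\ref{gap} has a unique solution $(V_\Omega,M_\Omega)$. Locally uniformly, and for $x\neq y$,
\begin{align*}
\delta^{-1/2}h_{\Omega^\delta}(x/\delta)&\longrightarrow M_\Omega(x),\\
\delta^{-1}C_{\Omega^\delta}(x/\delta,y/\delta)&\longrightarrow G^\Omega_{V_\Omega}(x,y)+M_\Omega(x)M_\Omega(y).
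\end{align*}
Both limits are M\"obius covariant, with exponent $\frac12$ in each variable. In particular $M_\Omega=|\varphi'|^{1/2}M_{\varphi(\Omega)}\circ\varphi$ for every M\"obius map $\varphi$ such that $\varphi(\Omega)$ is bounded. For a ball, $M_B=(4\pi\sigma_B)^{-1/2}$.
\end{theorem}

However it is not, in general, the conjectured one.

\begin{theorem}\label{fails}
Let $\Omega\subset\R^3$ be a smooth bounded domain. If $M_\Omega$ is a constant multiple of $\sigma_\Omega^{-1/2}$ near a point $p\in\partial\Omega$, then $p$ is umbilic. Hence, when $\partial\Omega$ is connected, the Gori--Trombettoni formula holds in $\Omega$ if and only if $\Omega$ is a ball.
\end{theorem}

\noindent This follows from an expansion that measures the failure. Here $r$ is the distance to the boundary and $\IIo$ is the trace-free second fundamental form.

\begin{theorem}\label{mass}
Let $\Omega\subset\R^3$ be a smooth bounded domain, and suppose that $0\leq V\in L^\infty_{\rm loc}(\Omega)$ equals $\frac34\sigma_\Omega^{-2}$ near $p\in\partial\Omega$. Then, along the normal at $p$,
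\[
4\pi\,\sigma_\Omega\,m_V^\Omega=-1+\kappa\,|\IIo(p)|^2\,r^2+o(r^2),
\]
where
\[
\kappa=\frac{130-36\pi^2+189\,\zeta(3)}{768}=0.00245\ldots
\]
\end{theorem}

\noindent The smallness of $\kappa$ means that the Yamabe profile very nearly solves Problem~\ref{gap} near the boundary, which may help to explain its numerical success. We stress that the limit $N\to\infty$ is taken first: nothing is claimed about any fixed finite $N$. Nor do we decide the conjecture for domains, such as a slab or a spherical shell, whose boundary is totally umbilic and disconnected.

\subsection{Structure of the article}
Section~\ref{lattice} establishes a comparison principle for the lattice model and derives interior estimates from it. In Section~\ref{dim4} solutions of~\eqref{LN} are used as barriers, and this proves Theorem~\ref{four}. Section~\ref{dim3} carries the comparison principle over to the continuum and proves Theorem~\ref{three}. Theorems~\ref{mass} and~\ref{fails} are treated in Section~\ref{obstruction}. An approximation lemma is deferred to the appendix.

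\subsection{Notation}
For a lattice potential $v$ we write $G_v^\Lambda$ for the inverse of $-\DZ+v$ on $\Lambda$ with Dirichlet conditions, extended by zero. The set of sites outside $\Lambda$ adjacent to it is $\partial\Lambda$. Lattice functions are extended to be constant on unit cubes. For a smooth domain $D$ we put $D_\varepsilon=\{x\in D:\operatorname{dist}(x,\partial D)>\varepsilon\}$. We use the asymptotics~\cite{LL}
\[
g(x)=\frac1{4\pi|x|}+O(|x|^{-3})\quad(d=3),\qquad g(x)=\frac1{4\pi^2|x|^2}+O(|x|^{-4})\quad(d=4).
\]
Mean curvature is normalised so that $H=1$ on the boundary of the unit ball. Positive constants $c,C$ may change from line to line.

\section{The lattice model}\label{lattice}

\subsection{The large $N$ limit}
Let $X$ be a finite set, $J$ a symmetric matrix on $X$ with non-negative entries and zero diagonal, and $a$ a positive vector. On the positive definite matrices with diagonal $a$, the function
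\begin{equation}\label{F}
C\longmapsto\log\det C+\operatorname{tr}(JC)
\end{equation}
has negative definite Hessian and tends to $-\infty$ at the boundary. So it has a unique critical point $C(J,a)$, which is its maximum and depends smoothly on $(J,a)$. This is the unique positive definite matrix such that
\[
C_{xx}=a_x,\qquad (C^{-1})_{xy}=-J_{xy}\quad(x\neq y).
\]
Its inverse is positive definite with non-positive off-diagonal entries. Hence $C(J,a)$ has non-negative entries, and positive entries if $J_{xy}>0$ for all $x\neq y$.

Now let $A=-\DZ+v$ be positive definite on $\Lambda$ and put $G=G_v^\Lambda$. Let $h$ solve $(-\DZ+v)h=0$ in $\Lambda$, with non-negative values on $\partial\Lambda$. Then $h=Gb$ on $\Lambda$, where $b(x)=\sum_{y\sim x,\,y\notin\Lambda}h(y)$, and
\begin{equation}\label{block}
\begin{pmatrix}G+hh^{T}&h\\h^{T}&1\end{pmatrix}^{-1}
=\begin{pmatrix}A&-b\\-b^{T}&1+b\cdot h\end{pmatrix}.
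\end{equation}
Thus the matrix being inverted is $C(J,a)$ on $X=\Lambda\cup\{*\}$. Here $J$ is the adjacency matrix on $\Lambda$, while
\[
J_{x*}=b(x),\qquad a_x=G(x,x)+h(x)^2,\qquad a_*=1.
\]
Conversely, by taking a Schur complement, every $C(J,a)$ with such a $J$ and with $a_*=1$ has this form for a unique $v$.

\begin{proposition}\label{largeN}
There is a unique pair $(v,h)$ such that $-\DZ+v$ is positive definite on $\Lambda$, $h=\sqrt\beta$ off $\Lambda$, and
\begin{equation}\label{lgap}
(-\DZ+v)h=0,\qquad G_v^\Lambda(x,x)+h(x)^2=\beta\qquad\text{in }\Lambda.
\end{equation}
The limits~\eqref{hC} exist and are given by $h_\Lambda=h$ and $C_\Lambda=G_v^\Lambda+hh^T$.
\end{proposition}

\begin{proof}
The first claim is the discussion above, with $a_x=\beta$ and with $b(x)$ equal to $\sqrt\beta$ times the number of neighbours of $x$ outside $\Lambda$. Let $C$ be the Gram matrix of the $k=|\Lambda|+1$ vectors $\sqrt\beta S_x$ and $e_1$. Under the uniform measures, and for $N>k$, its off-diagonal entries have density proportional to $(\det C)^{(N-k-1)/2}$. The Gibbs weight is $\exp(\frac N2\operatorname{tr}JC)$. By Laplace's method, $C$ concentrates at the maximum of~\eqref{F}.
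\end{proof}

We write $v_\Lambda$ for this potential. Evaluating $(-\DZ+v_\Lambda)C_\Lambda(\cdot,x)$ at $x\in\Lambda$ gives
\begin{equation}\label{vC}
(2d+v_\Lambda(x))\,\beta=1+\sum_{y\sim x}C_\Lambda(x,y).
\end{equation}
Since $C_\Lambda\leq\beta$, it follows that $v_\Lambda\leq1/\beta$.

\subsection{A comparison principle}
The following is a Griffiths inequality for $N=\infty$. The first half of its proof adapts the argument of Dellacherie, Mart\'inez and San Mart\'in~\cite{DMS} for entrywise powers of inverse $M$-matrices.

\begin{lemma}\label{mono}
Each entry of $C(J,a)$ is non-decreasing in the entries of $a$ and of $J$.
\end{lemma}

\begin{proof}
Write $A=C^{-1}$ and $P_{uz}=C_{uz}^2$. The matrix $P$ is positive definite by Schur's product theorem. Varying $A$ by $\diag(w)$ varies $C$ by $-C\diag(w)C$, and $a$ by $-Pw$. So, for fixed $x,y$,
\[
\frac{\partial C_{xy}}{\partial a_z}=\mu_z,\qquad\text{where}\quad (P\mu)_u=C_{xu}C_{yu}.
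\]
To prove $\mu\geq0$ we may assume, by continuity, that all entries of $C$ are positive. Put $k_u=C_{xu}$ and $T=A\diag(k)^{-1}P$, so that $T\mu=e_y\geq0$. Fix $z$ and put $f_u=C_{zu}/k_u$. For $u\neq z$ we have $A(kf)(u)=0$ and $Ak(u)\geq0$, whence
\[
T_{uz}=A(kf^2)(u)\leq A\big(k(f-f_u)^2\big)(u)=-\sum_wJ_{uw}k_w(f_w-f_u)^2\leq0.
\]
Moreover the positive vector $p=C\mathbf 1$ satisfies $p^TT=\mathbf 1^T\diag(k)^{-1}P>0$. If $Z=\{\mu<0\}$ were non-empty, these two facts would give $\sum_{u\in Z}p_u(T\mu)_u<0$, which is false. This proves monotonicity in $a$.

Next let $J_t$ be $J$ with the coupling between $u$ and $w$ increased by $t>0$. Adjoin to $X$ a vertex $z$, coupled with strength one to $u$ and to $w$, and call the resulting couplings $\widehat J$. By the Schur complement formula, the $X$-block of $\widehat C=C(\widehat J,(a,s))$ is $C(J_{t(s)},a)$, where
\[
t(s)=1/(\widehat C^{-1})_{zz}\leq s.
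\]
Every $t>0$ arises in this way. Indeed, extend $C(J_t,a)^{-1}+t(e_u+e_w)(e_u+e_w)^T$ by the entries $-1$ at $(z,u),(z,w)$ and their transposes, and $1/t$ at $(z,z)$. The result has Schur complement $C(J_t,a)^{-1}$, so it is positive definite, and its off-diagonal part is $-\widehat J$. Decreasing $s$ to zero and using the first part gives $C(J,a)\leq C(J_t,a)$.
\end{proof}

Combining this with~\eqref{block} gives our basic tool.

\begin{corollary}\label{lcomp}
Let $v,v'\geq0$, and let $(-\DZ+v)h=0=(-\DZ+v')h'$ in $\Lambda$. Suppose that $0\leq h\leq h'$ on $\partial\Lambda$, and that
\[
G_v^\Lambda(x,x)+h(x)^2\leq G_{v'}^\Lambda(x,x)+h'(x)^2\qquad\text{for all }x\in\Lambda.
\]
Then $h\leq h'$ in $\Lambda$.
\end{corollary}

\subsection{Monotonicity and interior estimates}

\begin{lemma}\label{domain}
If $\Lambda\subset\Lambda'$, then $h_\Lambda\geq h_{\Lambda'}$ and $C_\Lambda\geq C_{\Lambda'}$ everywhere, and $v_\Lambda\geq v_{\Lambda'}\geq0$ on $\Lambda$.
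\end{lemma}

\begin{proof}
In the model on $\Lambda'$, add $t$ to $J_{z*}$ for each $z\in\Lambda'\setminus\Lambda$, and let $t\to\infty$. By Lemma~\ref{mono} the entries of $C$ increase, and being bounded they converge. For such $z$, the $(z,z)$ and $(z,*)$ entries of $C^{-1}C=\mathrm{Id}$ read
\[
(C^{-1})_{zz}\,\beta=t\,h(z)+O(1),\qquad (C^{-1})_{zz}\,h(z)=t+O(1).
\]
So $h(z)^2\to\beta$. The positive matrix $G=C-hh^T$ therefore has $G(z,z)\to0$, and its $z$th row and column tend to zero. On $\Lambda$ the potentials converge by~\eqref{vC}, and the limit solves the problem of Proposition~\ref{largeN} for $\Lambda$. This proves the inequalities for $h$ and $C$, and then~\eqref{vC} gives that for $v$.

Since $G_0^{\Lambda'}(x,x)\leq\beta$, Lemma~\ref{mono} also gives $C_\Lambda\geq C_{\Lambda'}\geq G_0^{\Lambda'}$. Letting $\Lambda'\uparrow\Z^d$ we find $C_\Lambda(x,y)\geq g(x-y)$. As $1+\sum_{y\sim0}g(y)=2d\beta$, Equation~\eqref{vC} shows that $v_\Lambda\geq0$.
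\end{proof}

Next we need an analogue of the Keller--Osserman bound. Let $Q_R=\{x\in\Z^d:|x|_\infty<R\}$. Put $\ell(R)=R$ if $d=3$ and $\ell(R)=\log R$ if $d=4$, so that $\sum_{Q_R}g^2$ is comparable to $\ell(R)$.

\begin{proposition}\label{KO}
If $R\geq2$ and $x+Q_R\subset\Lambda$, then
\[
v_\Lambda(x)\leq CR^{-2},\qquad h_\Lambda(x)^2\leq C\ell(R)R^{-2}.
\]
\end{proposition}

\begin{proof}
By Lemma~\ref{domain} it suffices to bound $k(R):=v_{Q_R}(0)$ and $\eta(R):=h_{Q_R}(0)^2$ for large dyadic $R$. Put $\alpha(R)=R\sqrt{k(R)}$. The same lemma, with translation invariance, gives
\[
v_{Q_R}\geq k(2R)\ \text{ on }Q_R,\qquad
v_{Q_R}\leq k(R/2),\ \ h_{Q_R}^2\leq\eta(R/2)\ \text{ for }|x|_\infty\leq R/2.
\]
We draw three consequences.

First, \eqref{lgap} and the resolvent identity yield
\begin{equation}\label{e1}
\begin{split}
\eta(R)&\leq\beta-G_{k(R/2)}^{Q_{R/2}}(0,0)\leq CR^{2-d}+Ck(R/2)\ell(R)\\
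&\leq C\frac{\ell(R)}{R^2}\big(1+\alpha(R/2)^2\big).
\end{split}
\end{equation}
Second, define $\lambda\geq0$ by $2(\cosh\lambda-1)=k(2R)$. Then $\lambda\geq c\sqrt{k(2R)}$, because $k\leq1/\beta$. Comparing $h_{Q_R}$ on $Q_{R/2}$ with a multiple of the supersolution $\sum_i\cosh\lambda x_i$ gives
\begin{equation}\label{e2}
\eta(R)\leq C\,\eta(R/2)\,e^{-c\alpha(2R)}.
\end{equation}
Third, if $\alpha(2R)\geq2$ then $v_{Q_R}\geq R^{-2}$. In that case, with $\omega(\xi)=\sum_i(2-2\cos\xi_i)$,
\begin{equation}\label{e3}
\eta(R)\geq\int_{[-\pi,\pi]^d}\Big(\frac1\omega-\frac1{\omega+R^{-2}}\Big)\frac{d\xi}{(2\pi)^d}\geq c\,\frac{\ell(R)}{R^2}.
\end{equation}

Inserting~\eqref{e3}, and~\eqref{e1} at scale $R/2$, into~\eqref{e2} shows that in every case
\[
\alpha(2R)\leq C+C\log\big(1+\alpha(R/4)\big)\leq C'+\tfrac12\alpha(R/4).
\]
So $\alpha$ is bounded, and~\eqref{e1} then bounds $\eta$.
\end{proof}

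\section{Dimension four and the Yamabe profile}\label{dim4}

In this section $d=4$ and $L=\log(1/\delta)$. The logarithmic divergence of $\sum g^2$ makes the second equation in~\eqref{lgap} local at leading order.

\begin{lemma}\label{bubble}
Let $D$ be a smooth bounded domain and $V$ a smooth positive function near $\overline D$. Suppose that $v(x)=\delta^2(V(\delta x)+o(1))$ uniformly on $\Lambda=D^\delta$. Then, uniformly on $\Lambda$,
\[
G_0^\Lambda(x,x)-G_v^\Lambda(x,x)\leq\delta^2L\Big(\frac{V(\delta x)}{8\pi^2}+o(1)\Big).
\]
For $\delta x$ in a compact subset of $D$ equality holds, and $G_0^\Lambda(x,x)=\beta-O(\delta^2)$.
\end{lemma}

\begin{proof}
The left side equals $\sum_zG_0^\Lambda(x,z)v(z)G_v^\Lambda(z,x)$. It is at most $\sum_{z\in\Lambda}g(x-z)^2v(z)$, and $\sum_{|z|\leq C/\delta}g(z)^2=L/(8\pi^2)+O(1)$. This gives the inequality.

For $\delta x$ in a compact set, the maximum principle gives $G_0^\Lambda(x,z)\geq g(x-z)-C\delta^2$. Also
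\[
G_0^\Lambda(z,x)-G_v^\Lambda(z,x)\leq C\delta^2\sum_{w\in\Lambda}g(z-w)g(w-x)\leq C\delta^2\log\Big(2+\frac1{\delta(1+|x-z|)}\Big).
\]
Each of these errors changes the sum by $O(\delta^2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{four}]
For a smooth bounded domain $U$ and $\theta>0$, put
\[
u=\frac\theta{2\pi\sigma_U},\qquad h(x)=\delta\sqrt L\,u(\delta x),\qquad v=\frac{\DZ h}h.
\]
By~\eqref{LN}, $v=\delta^2(V(\delta x)+o(1))$ on compact subsets of $U$, where $V=2\sigma_U^{-2}$. Thus $V/(8\pi^2)=\theta^{-2}u^2$.

\emph{Lower bound.} Take $\Omega\Subset D\Subset U$ and $\theta<1$. By Lemma~\ref{bubble}, for small $\delta$ and all $x\in\Omega^\delta$,
\[
G_v^{\Omega^\delta}(x,x)+h^2\leq G_v^{D^\delta}(x,x)+h^2=\beta-\delta^2L\big((\theta^{-2}-1)u^2+o(1)\big)<\beta.
\]
Also $h\leq\sqrt\beta$ on $\partial\Omega^\delta$. Corollary~\ref{lcomp} gives $h\leq h_{\Omega^\delta}$.

\emph{Upper bound.} Take $U\Subset\Omega$ and $\theta>1$. By Proposition~\ref{KO} there is a $K$ such that $h_{\Omega^\delta}^2\leq K\delta^2L$ on $U^\delta$. Choose a compact set $F\subset U$ outside which $(1-\theta^{-2})u^2>K+1$. Choose $\varepsilon$ small with $F\subset U_\varepsilon$, and put $\Lambda=(U_\varepsilon)^\delta$. Since $v_{\Omega^\delta}\geq0$, on $\Lambda$ we have
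\[
G^\Lambda_{v_{\Omega^\delta}}(x,x)+h_{\Omega^\delta}^2\leq\min\big(\beta,\ G_0^\Lambda(x,x)+K\delta^2L\big).
\]
On the other hand, Lemma~\ref{bubble} gives
\[
G_v^\Lambda(x,x)+h^2\geq G_0^\Lambda(x,x)+\delta^2L\big((1-\theta^{-2})u^2+o(1)\big).
\]
For small $\delta$ this exceeds the first entry of the minimum when $\delta x\in F$, and the second otherwise. Moreover $h\geq h_{\Omega^\delta}$ on $\partial\Lambda$. So $h_{\Omega^\delta}\leq h$ on $\Lambda$, by Corollary~\ref{lcomp}.

Finally let $\theta\to1$, and let $U$ tend to $\Omega$ through outer, respectively inner, parallel domains. The functions $\sigma_U$ converge monotonically to solutions of~\eqref{LN}. These tend to zero at $\partial\Omega$, by comparison with exterior balls. By uniqueness both limits equal $\sigma_\Omega$, and the convergence is locally uniform.
\end{proof}

\section{Dimension three and the scaling limit}\label{dim3}

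\subsection{The mass of a Green function}
From now on $d=3$. The mass $m_V^U$ is continuous, increases with $U$ and decreases with $V$. For $0\leq W\leq W'$ the resolvent identity gives
\begin{equation}\label{loss}
m_W^U(x)-m_{W'}^U(x)=\int_UG_W^U(x,z)\,(W'-W)(z)\,G_{W'}^U(z,x)\,dz,
\end{equation}
and \emph{this difference increases with $U$}. Taking $W=0$, we find for $D\subset U$ that
\begin{equation}\label{local}
0\leq m_V^U-m_V^D\leq m_0^U-m_0^D.
\end{equation}
In particular masses converge locally uniformly under exhaustion. For a smooth bounded domain $D$, we have $m_0^D<0$, and $m_0^D\to-\infty$ at $\partial D$.

Consider pairs $(V,M)$ on $U$, with $0\leq V\in L^\infty_{\rm loc}$, with $M$ positive and continuous, and with $\Delta M=VM$. We call such a pair a \emph{subsolution} if $m_V^U+M^2\leq0$, a \emph{supersolution} if $m_V^U+M^2\geq0$, and a \emph{solution} if it is both. Subsolutions restrict to subsolutions on smaller sets.

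These notions are M\"obius invariant. Indeed, let $\varphi$ be a M\"obius map with conformal factor $\lambda=|\varphi'|$, and pull back $(V,M)$ to $(\lambda^2V\circ\varphi,\lambda^{1/2}M\circ\varphi)$. By the Kelvin transform the Green function acquires a factor $\lambda^{1/2}$ in each variable. So does the Newton kernel, since $|\varphi x-\varphi y|^2=\lambda(x)\lambda(y)|x-y|^2$. Hence the mass acquires the factor $\lambda$, as does $M^2$.

On a ball $B$ of radius $R$ about the origin, $\sigma_B=(R^2-|x|^2)/(2R)$. Put
\[
V_B=\tfrac34\sigma_B^{-2},\qquad M_B=(4\pi\sigma_B)^{-1/2}.
\]
The operator $-\Delta+V_B$ is conformally the Laplacian of the hyperbolic metric $\sigma_B^{-2}dx^2$. So, with $\rho$ the hyperbolic distance,
\[
G^B_{V_B}(x,y)=\frac{\coth\rho-1}{4\pi\sqrt{\sigma_B(x)\sigma_B(y)}},\qquad
\frac1{|x-y|}=\frac1{2\sinh(\rho/2)\sqrt{\sigma_B(x)\sigma_B(y)}}.
\]
Thus $m_{V_B}^B=-1/(4\pi\sigma_B)$, and $(V_B,M_B)$ is a solution. This is the known half-space solution, transplanted to the ball.

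The link with the lattice is the following, which is proved in the appendix.

\begin{lemma}\label{transfer}
Let $D$ be a smooth bounded domain and $\Lambda=D^\delta$. Suppose that the functions $\delta^{-2}v(x/\delta)$ are non-negative, uniformly bounded, and converge weak-$*$ to $V$ on $D$. Then:
\begin{enumerate}
\item $\delta^{-1}(G_v^\Lambda-G_0^\Lambda)(x/\delta,y/\delta)$ converges uniformly to the continuous kernel $G_V^D-G_0^D$, whose diagonal is $m_V^D-m_0^D$.
\item Locally uniformly, $\delta^{-1}G_0^\Lambda(x/\delta,y/\delta)\to G_0^D(x,y)$ for $x\neq y$, and $\delta^{-1}(G_0^\Lambda(x/\delta,x/\delta)-\beta)\to m_0^D(x)$.
\item If $f$ is continuous near $\partial D$, the solutions of $(-\DZ+v)h=0$ in $\Lambda$ with boundary values $f(\delta\,\cdot)$ converge uniformly to the solution of $\Delta M=VM$ with boundary values $f$.
\end{enumerate}
\end{lemma}

\subsection{Comparison and uniqueness}

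\begin{lemma}\label{basic}
Let $(V,M)$ and $(V',M')$ be pairs as above, defined near the closure of a smooth bounded domain $D$. Suppose that $M<M'$ on $\partial D$ and that
\[
\inf_D\big(m_{V'}^D-m_V^D+M'^2-M^2\big)>0.
\]
Then $M\leq M'$ in $D$.
\end{lemma}

\begin{proof}
Let $v,v'$ be $\delta^2$ times the averages of $V,V'$ over the lattice cubes. Let $h,h'$ solve the corresponding equations in $D^\delta$ with boundary values $\delta^{1/2}M$ and $\delta^{1/2}M'$. By parts (1) and (3) of Lemma~\ref{transfer}, the hypotheses of Corollary~\ref{lcomp} hold for small $\delta$. So $h\leq h'$, and we pass to the limit.
\end{proof}

\begin{proposition}\label{nested}
Let $(V,M)$ be a subsolution on $U$, and let $(V',M')$ be a supersolution on a smooth bounded domain $D\Subset U$. Then $M\leq M'$ in $D$.
\end{proposition}

\begin{proof}
Fix $\theta>1$ and put
\begin{equation}\label{E}
E_\varepsilon=m_{V'}^{D_\varepsilon}-m_V^{D_\varepsilon}+\theta^2M'^2-M^2.
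\end{equation}
By~\eqref{loss},
\[
m_{V'}^{D_\varepsilon}-m_V^{D_\varepsilon}\geq m_{V'}^{D_\varepsilon}-m_0^{D_\varepsilon}\geq m_{V'}^D-m_0^D\geq-M'^2-m_0^D.
\]
So $E_\varepsilon\geq-m_0^D-M^2$. Now $M$ is bounded on $D$, while $M'^2\geq-m_0^D\to\infty$ at $\partial D$. Hence there is a compact $F\subset D$, independent of $\varepsilon$, outside which $E_\varepsilon\geq1$ and $M<M'$. On $F$, as $\varepsilon\to0$, the function $E_\varepsilon$ converges uniformly to a limit which is at least $(\theta^2-1)M'^2$. For small $\varepsilon$, Lemma~\ref{basic} therefore gives $M\leq\theta M'$ on $D_\varepsilon$. Let $\varepsilon\to0$ and $\theta\to1$.
\end{proof}

Comparing with slightly larger and slightly smaller concentric balls gives the following.

\begin{corollary}\label{ball}
The only solution on a ball $B$ is $(V_B,M_B)$.
\end{corollary}

In a general domain dilations are not available, and we use the last condition of Problem~\ref{gap} instead.

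\begin{proposition}\label{unique}
Problem~\ref{gap} has at most one solution. It satisfies $4\pi rM^2\to1$ at $\partial\Omega$.
\end{proposition}

\begin{proof}
Let $(V,M)$ and $(V',M')$ solve the problem, and put $W=\max(V,V')$. Given $x$ near the boundary, take an interior and an exterior ball, of fixed radius, tangent at the nearest boundary point. On the interior ball $B$ we have $W\leq V_B$, so
\[
M^2=-m_V^\Omega\leq-m_W^\Omega\leq-m_{V_B}^B=\frac{1+O(r)}{4\pi r}\qquad\text{at }x.
\]
Inversion turns the explicit solution into a subsolution outside the exterior ball. Shrinking that ball slightly and applying Proposition~\ref{nested} gives
\[
M'^2\geq\frac{1-O(r)}{4\pi r}.
\]
The same bounds hold with $M$ and $M'$ interchanged, which proves the second claim.

Now fix $\theta>1$ and define $E_\varepsilon$ by~\eqref{E} with $D=\Omega$. By~\eqref{loss},
\[
m_{V'}^{\Omega_\varepsilon}-m_V^{\Omega_\varepsilon}\geq m_W^{\Omega_\varepsilon}-m_V^{\Omega_\varepsilon}\geq m_W^\Omega-m_V^\Omega=m_W^\Omega+M^2.
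\]
So $E_\varepsilon\geq m_W^\Omega+\theta^2M'^2$. By the bounds just obtained, $E_\varepsilon\geq1$ and $M<\theta M'$ outside a compact set independent of $\varepsilon$. On that set $E_\varepsilon\to(\theta^2-1)M'^2$ uniformly. As before, Lemma~\ref{basic} gives $M\leq M'$. By symmetry $M=M'$, and hence $V=V'$.
\end{proof}

\subsection{Convergence}

\begin{proof}[Proof of Theorem~\ref{three}]
Write $\Lambda=\Omega^\delta$, $v=v_\Lambda$ and
\[
V_\delta(x)=\delta^{-2}v(x/\delta),\qquad M_\delta(x)=\delta^{-1/2}h_\Lambda(x/\delta).
\]
By Lemma~\ref{domain} and Proposition~\ref{KO}, these are non-negative and locally uniformly bounded. So the rescaled discrete Laplacian of $M_\delta$ is locally bounded, and the interior gradient estimate for $\DZ$ gives equicontinuity. Thus any sequence $\delta\to0$ has a subsequence along which $V_\delta\to V$ weak-$*$ on compact sets and $M_\delta\to M$ locally uniformly. The limits satisfy $\Delta M=VM$.

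Let $D\Subset\Omega$ be smooth. Since $v\geq0$, the random walk representation of the Green function gives
\[
0\leq G_v^\Lambda-G_v^{D^\delta}\leq G_0^\Lambda-G_0^{D^\delta}.
\]
After rescaling, the right side converges to $G_0^\Omega-G_0^D$, which tends to zero on compact sets as $D\uparrow\Omega$. Applying Lemma~\ref{transfer} on $D$, we conclude that locally uniformly
\[
\delta^{-1}G_v^\Lambda(x/\delta,y/\delta)\to G_V^\Omega(x,y)\quad(x\neq y),\qquad
\delta^{-1}\big(G_v^\Lambda(x/\delta,x/\delta)-\beta\big)\to m_V^\Omega(x).
\]
So~\eqref{lgap} becomes $m_V^\Omega+M^2=0$. In particular $M>0$, and $(V,M)$ is a solution.

For a ball, Corollary~\ref{ball} identifies every such limit. For a ball $B\subset\Omega$, Lemma~\ref{domain} gives $v_{\Omega^\delta}\leq v_{B^\delta}$, and so $V\leq V_B$ on $B$. Thus $(V,M)$ solves Problem~\ref{gap}. By Proposition~\ref{unique} it is independent of the subsequence, which proves convergence. Problem~\ref{gap} is M\"obius invariant, so its unique solution is M\"obius covariant.
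\end{proof}

\section{The obstruction to the Yamabe profile}\label{obstruction}

If $M$ is a multiple of $\sigma^{-1/2}$, then~\eqref{LN} and the first equation of~\eqref{gapeq} force $V=\frac34\sigma^{-2}$. The second equation then requires $\sigma m_V^\Omega$ to be constant. We test this at the boundary.

The function $\sigma$ has a polyhomogeneous boundary expansion~\cite{ACF,Mazzeo}. Its terms through order $r^d$ are determined recursively by the local geometry of the boundary, see also~\cite[Theorem 4.5]{GW}. For $d=3$ we insert
\[
\Delta=\partial_r^2-\big(2H+|\II|^2r+O(r^2)\big)\partial_r+\text{tangential terms}
\]
into~\eqref{LN}. The tangential terms do not contribute below order $r^3$ in the equation, and we find
\begin{equation}\label{sigma}
\sigma=r\Big(1-\tfrac12Hr-\tfrac13|\IIo|^2r^2+O(r^3|\log r|)\Big).
\end{equation}

\subsection{The form of the expansion}

\begin{lemma}\label{form}
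Let $U\subset\R^3$ have smooth boundary near $p$. Suppose that $0\leq V\in L^\infty_{\rm loc}(U)$ and that, near $p$,
\[
V=r^{-2}\big(\tfrac34+q_1r+q_2r^2+o(r^2)\big),
\]
where $q_1,q_2$ are smooth functions on $\partial U$. There are universal constants $c_0,\dots,c_7$ such that, along the normal at $p$,
\begin{align*}
r\,m_V^U=c_0&+(c_1H+c_2q_1)\,r\\
&+\big(c_3H^2+c_4Hq_1+c_5q_1^2+c_6q_2+c_7|\IIo|^2\big)r^2+o(r^2).
\end{align*}
The remainder is $O(r^2)$, uniformly over families of data with uniform bounds.
\end{lemma}

\begin{proof}
\emph{Localisation.} Let $B$ be a small ball about $p$. Near $(p,p)$ the kernel $G_0^U-G_0^{U\cap B}$ is bounded and harmonic in each variable, and it vanishes when either variable is on $\partial U$. So its diagonal is $O(r^2)$. By~\eqref{local}, changing $U$ and $V$ outside $B$ changes $r\,m_V^U$ by $O(r^3)$.

We may therefore assume that $p=0$ and $U=\{x_3>f(x')\}$, where $f\in C_c^\infty(\R^2)$ has Taylor expansion $f_2+f_3+\cdots$ with $f_j$ homogeneous of degree $j$. We may also assume that $V=\omega/(x_3-f)^2$, with $\omega$ non-negative and bounded, and
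\[
\omega=\tfrac34+\omega_1+\omega_2+o(|x|^2).
\]
Since $(x_3-f)/r=1+\frac12|\nabla f_2|^2+O(|x|^3)$, we have $\omega_1=q_1x_3$. The polynomial $\omega_2$ is a sum of terms quadratic in $(f_2,q_1)$ and terms linear in $(q_2,\nabla q_1)$, all evaluated at $p$.

\emph{Rescaling.} Dilate by $\varepsilon^{-1}$, where $\varepsilon=r$, so that the pole is at $e=(0,0,1)$ and the mass is $r\,m_V^U$. Take a smooth $\psi$ equal to $0$ on $B(e,\frac12)$ and to $1$ outside $B(e,\frac34)$. For small $\varepsilon$ the map
\[
X\longmapsto X+\psi(X)\,\varepsilon^{-1}f(\varepsilon X')\,e
\]
is a diffeomorphism from the half-space onto the dilated domain. It pulls the energy back to
\[
Q_\varepsilon(u)=\int_{X_3>0}\Big(a_\varepsilon^{ij}\partial_iu\,\partial_ju+w_\varepsilon\frac{u^2}{X_3^2}\Big)dX.
\]
By Hardy's inequality these forms are uniformly bounded and coercive on the completion $\mathcal H$ of $C_c^\infty$ in the norm $\|\nabla u\|_{L^2}$. Let $L_\varepsilon:\mathcal H\to\mathcal H^*$ be the associated operators. The coefficients $k_\varepsilon=(a_\varepsilon,w_\varepsilon)$ have a locally uniform expansion $k_0+\varepsilon k_1+\varepsilon^2k_2+o(\varepsilon^2)$, with
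\[
|k_\varepsilon-k_0|\leq C\varepsilon(1+|X|),\qquad|k_\varepsilon-k_0-\varepsilon k_1|\leq C\varepsilon^2(1+|X|)^2.
\]
Here $k_1$ is linear in $(f_2,\omega_1)$, while $k_2$ is quadratic in these plus linear in $(f_3,\omega_2)$.

\emph{Expansion.} Let $\Gamma$ be $1/(4\pi|X-e|)$ times a cutoff that equals $1$ near $e$ and is supported in $B(e,\frac12)$. Then $L_\varepsilon\Gamma=\delta_e+F_\varepsilon$, where $F_\varepsilon$ has fixed compact support and a second order expansion in $L^2$. The Green function is $\Gamma-L_\varepsilon^{-1}F_\varepsilon$, so the mass is
\[
-(L_\varepsilon^{-1}F_\varepsilon)(e)=-\langle\Gamma,F_\varepsilon\rangle+\langle F_\varepsilon,L_\varepsilon^{-1}F_\varepsilon\rangle.
\]
With $u_0=L_0^{-1}F_0$ and $R_\varepsilon=F_\varepsilon-L_\varepsilon u_0$, this equals
\[
-\langle\Gamma,F_\varepsilon\rangle+2\langle F_\varepsilon,u_0\rangle-Q_\varepsilon(u_0)+\langle R_\varepsilon,L_\varepsilon^{-1}R_\varepsilon\rangle.
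\]
Comparison with the Green function of the Laplacian on the half-space gives $|u_0|\leq CX_3|X|^{-3}$ for large $|X|$. With Caccioppoli's inequality on dyadic shells, this yields
\[
\int(1+|X|)^2\Big(|\nabla u_0|^2+\frac{u_0^2}{X_3^2}\Big)dX<\infty.
\]
By dominated convergence, $Q_\varepsilon(u_0)$ has a second order expansion and $R_\varepsilon/\varepsilon$ converges in $\mathcal H^*$. Moreover $L_\varepsilon^{-1}\to L_0^{-1}$ strongly. So the mass has a second order expansion, with the stated uniformity.

Its first order coefficient is linear in $(f_2,q_1)$. Its second order coefficient is quadratic in these plus linear in $(f_3,\nabla q_1,q_2)$. Both are invariant under the group $O(2)$ acting on $x'$. The element $x'\mapsto-x'$ eliminates $f_3$ and $\nabla q_1$, and the remaining invariants are those listed.
\end{proof}

By~\eqref{sigma}, the lemma applies to $V=\frac34\sigma^{-2}$, with $q_1=\frac34H$ and $q_2=\frac9{16}H^2+\frac12|\IIo|^2$. For balls $4\pi\sigma m_V=-1$ identically, which fixes the constant term and removes the terms in $H$ and $H^2$. Hence, in the setting of Theorem~\ref{mass},
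\begin{equation}\label{kappa}
4\pi\sigma\,m_V^\Omega=-1+\kappa\,|\IIo|^2r^2+o(r^2)
\end{equation}
for some universal constant $\kappa$. It remains to compute this in one example.

\subsection{Flat boundaries}
Consider a slab or half-space $\{0<y<y_0\}$ with a potential $q(y)\geq0$. Let $g_\xi$ be the Dirichlet Green function of $-\partial_y^2+q+\xi^2$. For fixed $y$, comparison with constant potentials gives $g_\xi(y,y)=1/(2\xi)+O(\xi^{-3})$ as $\xi\to\infty$. By Fourier transform in the tangential variables, $2\pi$ times the mass is
\[
N_q(y)=\int_0^\infty\big(\xi\,g_\xi(y,y)-\tfrac12\big)\,d\xi.
\]
Put
\[
z_2=\sum_{j\geq1}\frac1{(2j+1)^2}=\frac{\pi^2}8-1,\qquad z_3=\sum_{j\geq1}\frac1{(2j+1)^3}=\frac78\zeta(3)-1.
\]

\begin{lemma}\label{flat}
If $q=\frac34y^{-2}+q_1y^{-1}+q_2+O(y)$, then
\[
y\,N_q(y)=-\tfrac12-z_2\,q_1y+\big(z_3\,q_1^2-\tfrac14q_2\big)y^2+o(y^2).
\]
\end{lemma}

\begin{proof}
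By Lemma~\ref{form} the expansion has this form with universal coefficients. So it suffices to treat $y_0=\infty$ and the potentials $\frac34y^{-2}+q_2$ and $\frac34y^{-2}+q_1y^{-1}$, with $q_1,q_2\geq0$.

For $q=\frac34y^{-2}$ we have the hyperbolic value $N_q=-1/(2y)$, and $g_\xi(y,y)=yI_1(\xi y)K_1(\xi y)$. Adding $q_2$ replaces $\xi^2$ by $\xi^2+q_2$. This changes $N_q$ by
\[
-\int_0^{\sqrt{q_2}}\xi\,yI_1(\xi y)K_1(\xi y)\,d\xi=-\tfrac14q_2\,y+o(y).
\]

For $q=\frac34y^{-2}+q_1y^{-1}$ the Green function is a product of Whittaker functions. The classical integral for this product~\cite[6.669]{GR} reads
\[
g_\xi(y,y)=y\int_0^\infty e^{-q_1\tau/\xi}\,e^{-2\xi y\coth\tau}\,I_2\Big(\frac{2\xi y}{\sinh\tau}\Big)\frac{d\tau}{\sinh\tau}.
\]
Substituting $u=2\xi y/\sinh\tau$, we see that $q_1$ changes $N_q$ by
\[
\frac1{4y}\int_0^\infty\!\!\int_0^\infty\Big(e^{-2q_1y\tau/(u\sinh\tau)}-1\Big)\,u\sinh\tau\;e^{-u\cosh\tau}I_2(u)\,du\,d\tau.
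\]
Expand the bracket to second order, and use
\[
\int_0^\infty e^{-u\cosh\tau}I_2(u)\,du=\frac{e^{-2\tau}}{\sinh\tau},\qquad
\int_0^\infty e^{-u\cosh\tau}I_2(u)\,\frac{du}u=\frac{e^{-2\tau}}2.
\]
Since $|e^{-s}-1+s|\leq s^2/2$ for $s\geq0$, dominated convergence gives
\[
-\frac{q_1}2\int_0^\infty\frac{\tau e^{-2\tau}}{\sinh\tau}\,d\tau+\frac{q_1^2y}4\int_0^\infty\frac{\tau^2e^{-2\tau}}{\sinh\tau}\,d\tau+o(y).
\]
As $e^{-2\tau}/\sinh\tau=2\sum_{j\geq1}e^{-(2j+1)\tau}$, the two integrals are $2z_2$ and $4z_3$.
\end{proof}

\subsection{The cylinder}

\begin{proof}[Proof of Theorem~\ref{mass}]
We evaluate~\eqref{kappa} for the solid cylinder of radius one, where $H=|\IIo|^2=\frac12$. By Lemma~\ref{form} only the local expansions matter, so following~\eqref{sigma} we take
\[
\sigma=r\big(1-\tfrac14r-\tfrac16r^2\big),\qquad V=\tfrac34r^{-2}\big(1+\tfrac12r+\tfrac{25}{48}r^2\big).
\]
By the localisation step in that lemma, we may work on the universal cover of a thin collar $0<r<r_0$. The metric there is $dr^2+(1-r)^2dx_1^2+dx_2^2$.

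Take the Fourier transform in $(x_1,x_2)$, with dual variable $\xi(\cos\phi,\sin\phi)$, and conjugate by $(1-r)^{1/2}$. The operator becomes
\[
-\partial_r^2+V-\frac1{4(1-r)^2}+\xi^2W,\qquad W=\sin^2\phi+\frac{\cos^2\phi}{(1-r)^2}.
\]
The Liouville transformation $y=\int_0^r\sqrt W\,dr$ brings this to the form $-\partial_y^2+q+\xi^2$, with
\[
q=\frac1W\Big(V-\frac1{4(1-r)^2}\Big)+\frac{\partial_y^2W^{1/4}}{W^{1/4}}.
\]
This is positive if $r_0$ is small. The diagonal of the original one dimensional Green function is $W^{-1/2}g_\xi(y,y)$. The inverse Fourier transform of $\big(2(1-r)\xi\sqrt W\big)^{-1}$ is $\big(4\pi\sqrt{(1-r)^2x_1^2+x_2^2}\big)^{-1}$, which is the Newton kernel when $x_1=0$. Writing a bar for the average over $\phi$, we therefore have
\begin{equation}\label{avg}
2\pi\sigma\,m_V=\overline{\,\Pi\cdot yN_q(y)\,},\qquad\Pi=\frac\sigma{(1-r)\,y\sqrt W}.
\end{equation}

Put $c=\cos^2\phi$ and $\gamma=\frac12(3c-c^2)$. Up to relative errors of third order,
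\begin{gather*}
\sqrt W=1+cr+\gamma r^2,\qquad y=r\big(1+\tfrac12cr+\tfrac13\gamma r^2\big),\\
\frac{y^2}{r^2W}=1-cy+\big(\tfrac74c^2-\tfrac43\gamma\big)y^2,\qquad
W^{1/4}=1+\tfrac12cy+\big(\tfrac12\gamma-\tfrac38c^2\big)y^2.
\end{gather*}
It follows that $q=\frac34y^{-2}+q_1y^{-1}+q_2+O(y)$ with
\[
q_1=\tfrac38(1-2c),\qquad q_2=\tfrac9{16}c^2-\tfrac9{16}c+\tfrac9{64}=q_1^2,
\]
and that
\[
\Pi=1+2q_1r+\big(\tfrac7{12}-\tfrac{25}8c+\tfrac{29}{12}c^2\big)r^2+O(r^3).
\]
Since $\overline c=\frac12$ and $\overline{c^2}=\frac38$, we have $\overline{q_1}=0$, $\overline{q_1^2}=\frac9{128}$ and $\overline{cq_1}=-\frac3{32}$. The coefficient of $r^2$ in $\overline\Pi$ is $-\frac7{96}$.

Now insert Lemma~\ref{flat} into~\eqref{avg}. The remainder can be averaged by dominated convergence, thanks to the uniformity in Lemma~\ref{form}. The term of order $r$ vanishes, and the coefficient of $r^2$ is
\[
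\tfrac7{192}-z_2\,\overline{\big(2q_1^2+\tfrac12cq_1\big)}+\big(z_3-\tfrac14\big)\overline{q_1^2}
=\tfrac7{192}-\tfrac3{32}z_2+\tfrac9{128}\big(z_3-\tfrac14\big).
\]
According to~\eqref{kappa} this equals $\kappa/4$. Thus
\[
\kappa=\frac{65}{384}-\frac{3\pi^2}{64}+\frac{63\,\zeta(3)}{256},
\]
which is the stated value. It is positive, because $\pi^2<9.87$ and $\zeta(3)>1.202$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{fails}]
Suppose that $M_\Omega=k\sigma^{-1/2}$ near $p$, with $k$ constant. Then, near $p$, Equations~\eqref{LN} and~\eqref{gapeq} give $V_\Omega=\frac34\sigma^{-2}$ and $\sigma m^\Omega_{V_\Omega}=-k^2$. Since $\kappa\neq0$, Theorem~\ref{mass} forces $\IIo(p)=0$. A closed, connected, totally umbilic surface in $\R^3$ is a round sphere. The converse is part of Theorem~\ref{three}.
\end{proof}

\begin{remark}
Gori and Trombettoni also conjectured~\cite[Equation (25)]{GT} that the two-point function has the form $(\sigma(x)\sigma(y))^{-1/2}F(\rho(x,y))$, where $\rho$ is the distance in the metric $\sigma^{-2}dx^2$. This fails in the same domains. Indeed, as $y\to\partial\Omega$ we have $\rho\to\infty$ and $G^\Omega_{V_\Omega}(x,y)\to0$, while $4\pi\sigma(y)M_\Omega(y)^2\to1$ by Proposition~\ref{unique}. So that form would make $\sigma(x)^{1/2}M_\Omega(x)$ independent of $x$.
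\end{remark}

\appendix
\section{Proof of Lemma~\ref{transfer}}

For $v=0$, part (3) is the classical convergence of discrete harmonic functions on a regular domain~\cite{CFL,LL}. If $X_\tau$ is the exit point of simple random walk from $\Lambda$, then
\[
G_0^\Lambda(x,y)=g(x-y)-\mathbb E_x\,g(X_\tau-y).
\]
With the asymptotics of $g$ this gives part (2). It also shows that
\[
K_\delta(x,y):=\delta^{-1}G_0^\Lambda(x/\delta,y/\delta)
\]
converges to $G_0^D(x,y)$ uniformly in $x$, for $y$ in a compact subset of $D$ and $|x-y|$ bounded below. Moreover $K_\delta\leq C/(|x-y|+\delta)$, and the square of this bound is uniformly integrable. Hence $K_\delta(x,\cdot)\to G_0^D(x,\cdot)$ in $L^2$, uniformly in $x$. The limit, extended by zero, is a continuous function of $x$ with values in $L^2$.

Define $K_\delta^v$ in the same way from $G_v^\Lambda$, and put $V_\delta=\delta^{-2}v(\cdot/\delta)$. Then $0\leq K_\delta^v\leq K_\delta$, and
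\[
R_\delta(x,y):=(K_\delta-K_\delta^v)(x,y)=\int K_\delta(x,z)V_\delta(z)K_\delta^v(z,y)\,dz.
\]
By the Cauchy--Schwarz inequality, $R_\delta$ is uniformly bounded and asymptotically equicontinuous in $x$. By symmetry the same holds in $y$. Let $R$ be a uniform limit along a subsequence. The product of the two kernels in the integral then converges in $L^1$, while $V_\delta\to V$ weak-$*$. So
\[
R(x,y)=\int G_0^D(x,z)V(z)\,(G_0^D-R)(z,y)\,dz.
\]
Since $-\Delta+V$ is invertible on $D$, the only bounded solution is $R=G_0^D-G_V^D$. This proves part (1).

Finally, let $h_0$ be the discrete harmonic function with the boundary values in part (3). After rescaling, the solution in question is $h_0-\int K_\delta^v(\cdot,z)V_\delta(z)h_0(z)\,dz$. The integral converges uniformly, because $K^v_\delta(x,\cdot)$ converges in $L^2$, uniformly in $x$, to a compact family. This proves part (3). \qed

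\end{document}
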